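# On the normal form of quartic Hamiltonians whose orbits are straight lines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koch and Lomelí [6] characterized a simple class of Hamiltonians by a nilpotency condition on the derivative of the vector field. We give a short proof of this characterization, under weaker hypotheses. They also asserted that the class contains every nondegenerate homogeneous quartic Hamiltonian on $\mathbb R^{2n}$ whose flow is linear in time. This assertion cannot be proved at full strength, because it is false: we give a counterexample for each $n\ge 9$. We prove it for all $n\le 8$, without assuming nondegeneracy.

## 1. Introduction and main results

Polynomial symplectic maps are often studied by reducing them to shears $(q,p)\mapsto(q+\nabla K(p),p)$. For quadratic maps such a reduction was found by Moser [2]. Lomelí [4] asked about symplectic maps that differ from the identity by a homogeneous polynomial of higher degree. These are time-one maps of flows that are linear in time, and such flows are the subject of [6].

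Let $H$ be a function on $\mathbb R^{2n}=\mathbb R^n\times\mathbb R^n$. Its Hamiltonian vector field is
$$
X=J\nabla H,\qquad J=\begin{bmatrix}0&I\\-I&0\end{bmatrix}. \tag{1.1}
$$
Throughout, "conjugate" means related by a linear symplectic change of variables. The following terminology is taken from [6].

**Definition 1.1.** *$H$ is affine-integrable if its time-$t$ map is $I+tX$ for all $t$. It is nondegenerate if $DX(x)$ has rank at least $n$ for some $x$. It is regular if $X(x)$ lies in the range of $DX(x)$ for some $x$. It is a shear if it is conjugate to a function of $p$ alone.*

A quartic on $\mathbb R^8$ that is affine-integrable but not a shear is given in [6, Theorem 1.6]. It belongs to the following larger class.

**Definition 1.2.** *We call $H$ simple if, for some $0\le d<n$, it is conjugate to a Hamiltonian*
$$
K(\bar p)+Q^\top V(\bar p)+P^\top W(\bar p), \tag{1.2}
$$
*where $q=(Q,\bar q)$ and $p=(P,\bar p)$, with $Q,P\in\mathbb R^d$.*

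The main structural results of [6] concern a real analytic, nondegenerate, affine-integrable $H$. (All references are to the arXiv version.) Theorem 1.8 there says that $H$ is simple if and only if $DX(x)DX(y)DX(z)$ vanishes identically. Theorem 1.9 there says that $H$ is simple whenever it is homogeneous of degree 4.

The first of these statements is a special case of the following.

**Theorem 1.3.** *A $C^2$ function $H$ on $\mathbb R^{2n}$ is simple if and only if*
$$
D^2H(z)\bigl(X(x),X(y)\bigr)=0\qquad\text{for all }x,y,z\in\mathbb R^{2n}. \tag{1.3}
$$
*If $H$ is regular, and in particular if $H$ is smooth, nondegenerate and affine-integrable, then (1.3) holds if and only if $DX(x)DX(y)DX(z)=0$ for all $x,y,z$.*

The proof in [6] puts the Hessian in normal form at a point of maximal rank and then computes with block matrices. Ours uses only the span of the values of $X$ and its symplectic complement.

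The second statement is false. To describe a counterexample, identify the symmetric $3\times3$ matrices with $\mathbb R^6$, using an orthonormal basis for the inner product $\operatorname{tr}(qp)$. Denote by $\operatorname{adj}(q)$ the matrix of cofactors of $q$.

**Theorem 1.4.** *Take positions $(q,y)$ and momenta $(p,z)$, where $q,p$ are symmetric $3\times 3$ matrices and $y,z\in\mathbb R^3$. Then the homogeneous quartic*
$$
H=z_3\,z^\top p\,z+z^\top\operatorname{adj}(q)\,z \tag{1.4}
$$
*on $\mathbb R^{18}$ is affine-integrable and nondegenerate, but not simple. Quartics with these properties exist on $\mathbb R^{2n}$ for every $n\ge9$.*

**Remark 1.** The faulty step in [6] is equation (5.5). It takes an identity derived for functions $F$ that Poisson-commute with $H$, and applies it to $\partial_uF$. This derivative need not commute with $H$.

In all remaining dimensions the statement is true, and nondegeneracy is not needed.

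**Theorem 1.5.** *Let $H$ be an affine-integrable homogeneous quartic on $\mathbb R^{2n}$. If $n\le8$, or more generally if $DX$ has rank at most $8$ everywhere, then $H$ is simple.*

So [6, Theorem 1.9] holds precisely for $n\le 8$. In this range we also recover the factorization that is deduced from it in [6, Theorem 1.10].

**Corollary 1.6.** *Let $F$ be a symplectic map on $\mathbb R^{2n}$, with $n\le8$, such that $F-I$ is a homogeneous cubic polynomial. Then $F$ is the composition of the time-one maps of two shear Hamiltonians.*

We do not decide whether the factorization theorem of [6] holds for $n\ge9$.

Affine-integrable quartics have also appeared in differential geometry. Alekseevsky and Cortés [3] describe hyper-Kähler symmetric spaces by quartics that Poisson-commute with their own second derivatives. By Lemma 2.1 and Euler's identity, this condition is affine-integrability. Kath and Olbrich [5] found a solution that is not a shear. Up to relabeling and signs, it is the quartic on $\mathbb R^8$ given later in [6].

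Theorems 1.3, 1.5 and 1.4 are proved in Sections 3, 4 and 5, respectively, and Corollary 1.6 in Section 6. No result of the papers cited is assumed.

## 2. Basic properties

Let $\omega(u,v)=u^\top Jv$. Then
$$
\omega\bigl(X(x),v\bigr)=DH(x)v,\qquad \omega\bigl(DX(x)u,v\bigr)=D^2H(x)(u,v). \tag{2.1}
$$
In particular, $\omega(DX\,u,v)=-\omega(u,DX\,v)$. The next lemma is contained in [6, Section 2], and we include its proof.

**Lemma 2.1.** *A smooth $H$ is affine-integrable if and only if $(DX)X=0$. In this case,*
$$
(DX)^2=0,\qquad D^2X(X,\cdot)=0. \tag{2.2}
$$

**Proof.** The acceleration along an orbit is $(DX)X$, which gives the first claim. Differentiate $(DX)X=0$ in the direction $u$ and pair the result with $v$. This gives
$$
D^3H(X,u,v)-\omega(DX\,u,DX\,v)=0 .
$$
One term is symmetric in $(u,v)$ and the other antisymmetric, so both vanish. This is (2.2). ∎

Thus, if $H$ is affine-integrable, the rank of $DX$ is at most $n$. At a point where it equals $n$, the range of $DX$ coincides with its kernel, which contains $X$. So a nondegenerate affine-integrable Hamiltonian is regular.

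## 3. Proof of Theorem 1.3

The condition (1.3) is invariant under conjugacy. The vector field of (1.2) takes values in the subspace $\{\bar p=0\}$, and (1.2) is affine on each translate of this subspace. So (1.3) is necessary.

Conversely, assume (1.3). Let $R$ be the span of the values of $X$, and let $N=R^\omega$ be its symplectic complement. By (2.1), $H$ is constant along $N$. Together with (1.3), this shows that $H$ is affine on each translate of $C=R+N$. Moreover,
$$
C^\omega=N\cap R\subset C,
$$
so $C^\omega$ is isotropic.

If $C^\omega\neq\{0\}$, choose symplectic coordinates in which $C^\omega$ is the $\bar q$-space. Then $C=\{\bar p=0\}$. So $H$ is independent of $\bar q$, and it is affine in $(Q,P)$ for fixed $\bar p$. This is the form (1.2). If $C^\omega=\{0\}$, then $H$ is affine on $\mathbb R^{2n}$, and hence is a shear. This is the case $d=0$.

Finally, suppose that $X(x_0)$ lies in the range of $DX(x_0)$. Integrating $DX$ along segments from $x_0$, we see that the ranges of the matrices $DX(x)$ span $R$. The last assertion now follows from the identity
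$$
\omega\bigl(DX(x)DX(z)DX(y)u,\,v\bigr)=-D^2H(z)\bigl(DX(y)u,\,DX(x)v\bigr).
$$
∎

## 4. Quartics and commutative algebras

In this section $H$ is an affine-integrable homogeneous quartic. We show that (1.3) is governed by a single polynomial $\rho$, and that $\rho\ne0$ forces $DX$ to have rank at least 9 somewhere. All identities are polynomial, so we may work on $\mathbb C^{2n}$, with $\omega$ extended bilinearly.

Write $X(x)=[x,x,x]$, where the bracket is symmetric and trilinear, and set $L(u,v)w=[u,v,w]$. By (2.1), the form $\omega([u,v,w],w')$ is symmetric in all four arguments. The identities (2.2) become
$$
L(x,x)^2=0,\qquad L\bigl(x,X(x)\bigr)=0. \tag{4.1}
$$

For a fixed point $x$, define
$$
A=L(x,x),\qquad u\circ v=[x,u,v],\qquad B(u,v)=\omega(Au,v).
$$
The symmetric form $B$ is nondegenerate on $\mathcal A_x=\mathbb C^{2n}/\ker A$. The dimension of $\mathcal A_x$ is the rank of $DX(x)=3A$.

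**Lemma 4.1.** *We have*
$$
3A(u\circ v)=L(u,v)X(x). \tag{4.2}
$$
*The form $B(u\circ v,w)$ is symmetric in $(u,v,w)$, and the product $\circ$ is well defined on $\mathcal A_x$. In $\mathcal A_x$,*
$$
x\circ v=0,\qquad u\circ(u\circ u)=0,\qquad (u\circ u)\circ v=-2u\circ(u\circ v),\qquad u\circ(u\circ(u\circ v))=0. \tag{4.3}
$$

**Proof.** Differentiating (4.1) gives $AL(x,u)=-L(x,u)A$ and $L(v,X(x))=-3L(x,Av)$. Hence
$$
3A(u\circ v)=-3[x,u,Av]=[v,X(x),u],
$$
which is (4.2). It follows that $3B(u\circ v,w)=\omega([u,v,X(x)],w)$ is symmetric in $(u,v,w)$. This expression vanishes for $w\in\ker A$, and therefore also for $u\in\ker A$. So the product descends to $\mathcal A_x$.

The first identity in (4.3) holds because $x\circ v=Av$ and $A^2=0$. Next, by (4.2) and (4.1),
$$
3B(u\circ u,u\circ u)=\omega\bigl(L(u,u)X(x),L(u,u)x\bigr)=-\omega\bigl(X(x),L(u,u)^2x\bigr)=0 .
$$
Differentiating in $u$ gives $B(u\circ(u\circ u),v)=0$ for all $v$, which is the second identity. Its polarization is
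$$
(u\circ w)\circ v+u\circ(w\circ v)+w\circ(u\circ v)=0 .
$$
Taking $w=u$ gives the third identity. Taking $w=u\circ u$, and using the second and third, gives the fourth. ∎

**Remark 2.** Freezing one argument of a triple product is the homotope construction of Jordan theory [1]. Commutative algebras with $u\circ(u\circ u)=0$ are known as Jacobi–Jordan or mock-Lie algebras [7, 8], and the last two identities in (4.3) are standard for them.

The last identity in (4.3) can also be written as
$$
L(x,x)L(x,u)^3=0\qquad\text{for all }x,u\in\mathbb C^{2n}. \tag{4.4}
$$
Now define $\rho(x,y,z)=B(y\circ y,z\circ z)$, where $B$ and $\circ$ are taken at the point $x$. By Lemma 4.1,
$$
\rho(x,y,z)=\tfrac13\,\omega\bigl(L(y,y)X(x),[x,z,z]\bigr)=-2B(y\circ z,y\circ z). \tag{4.5}
$$
In particular, $\rho$ is a homogeneous polynomial of degree 4 in $x$.

**Lemma 4.2.** *If $\rho$ vanishes identically, then (1.3) holds.*

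**Proof.** Fix $y$, and consider the symmetric function $\varphi(x,x')=D^2H(y)(X(x),X(x'))$. Polarizing (4.5) in $z$ gives $D^2H(y)(X(x),[x,u,v])=0$ for all $u,v$. The difference $X(x'\pm x)-X(x')$ is a sum of vectors of the form $[x,u,v]$. So $\varphi$ is unchanged when one argument is added to or subtracted from the other. Therefore
$$
\varphi(x,x')=\varphi(x,x'+x)=\varphi(-x',x'+x)=\varphi(-x',x)=-\varphi(x,x'),
$$
and $\varphi=0$. ∎

**Lemma 4.3.** *If $\rho(x,y,z)\ne0$, then $\dim\mathcal A_x\ge7$. If in addition $H(x)=0$, then $\dim\mathcal A_x\ge9$.*

**Proof.** Write $\rho=\rho(x,y,z)$. In $\mathcal A_x$, set
$$
a=y\circ y,\quad b=y\circ z,\quad c=z\circ z,\quad t=z\circ a=-2y\circ b,\quad s=y\circ c=-2z\circ b .
$$
By (4.3), we have $y\circ a=y\circ t=0$ and $z\circ c=z\circ s=0$.

Since $y\circ t=0$, the vector $t$ is $B$-orthogonal to all products $y\circ v$, and these include $a,b,s,t$. Also $B(t,c)=B(a,z\circ c)=0$ and $B(t,y)=B(z,y\circ a)=0$. Exchanging the roles of $y$ and $z$, we find that $s$ is orthogonal to $a,b,c,s,t,z$. Finally, $B(b,c)=B(c,c)=0$, since $z\circ c=0$.

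So the Gram matrix of $(y,z,a,b,c,t,s)$ vanishes below the antidiagonal. Its antidiagonal entries are
$$
B(y,s)=B(z,t)=B(a,c)=\rho,\qquad B(b,b)=-\rho/2 .
$$
These seven vectors therefore span a 7-dimensional subspace $S$ on which $B$ is nondegenerate.

Assume now that $H(x)=0$, and put
$$
x'=x-\alpha s-\beta t,\qquad \alpha=B(x,y)/\rho,\qquad\beta=B(x,z)/\rho .
$$
Since $x\circ v=0$ for all $v$, the vector $x$ is orthogonal to all products. Hence $x'\in S^\perp$ and $B(x',x')=B(x,x)=4H(x)=0$. If $x'\ne0$ in $\mathcal A_x$, then the nondegenerate space $S^\perp$ contains a nonzero isotropic vector. It then has dimension at least 2, and we are done.

Suppose that $x'=0$ in $\mathcal A_x$. Then $x\equiv y\circ v$ modulo $\ker A$, where $v$ represents $\alpha c-2\beta b$. Applying $3A$ and using (4.2), we get $3X(x)=L(y,v)X(x)$. By (4.4) at the point $y$,
$$
27\,L(y,y)X(x)=L(y,y)L(y,v)^3X(x)=0 .
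$$
By (4.5), this contradicts $\rho\ne0$. ∎

**Proof of Theorem 1.5.** The rank bound on $DX$ is a condition on minors, so it holds on all of $\mathbb C^{2n}$. By Theorem 1.3 and Lemma 4.2, it suffices to show that $\rho\equiv0$. Assume the contrary. Then we can choose $y,z$ with $H(y)\neq0$ and $\rho(\cdot,y,z)\not\equiv0$.

By Lemma 4.3, $\rho(\cdot,y,z)$ vanishes on the complex zero set of $H$. So $\rho(\cdot,y,z)=fg$, where $f$ is the product of the distinct irreducible factors of $H$, and $g$ is a nonzero polynomial. Since $x\circ z=0$ in $\mathcal A_x$, equation (4.5) gives
$$
\rho(x,y,z)=-2B\bigl((y-x)\circ z,(y-x)\circ z\bigr)=O\bigl(|x-y|^2\bigr).
$$
As $f(y)\ne0$, the polynomial $g$ vanishes to second order at $y$. So $\deg g\ge2$, and $\deg f\le2$.

If the irreducible factors of $H$ are linear, then $H$ is a function of at most two linear forms. Thus $DX$ has rank at most 2 everywhere, contrary to Lemma 4.3.

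Otherwise, after rescaling $f$, we have $H=f^2$ with $f$ quadratic. Let $Mx$ be the Hamiltonian vector field of $f$. Then $X=2fMx$ and $0=(DX)X=4f^2M^2x$. So $M^2=0$, and the range of $M$ is isotropic. It follows that $\omega(X(x'),X(x))=0$ for all $x,x'$. Polarizing in $x'$ gives $L(u,v)X(x)=0$ for all $u,v$. By (4.5), we get $\rho\equiv0$, again a contradiction. ∎

## 5. The example from Theorem 1.4

Write the Hamiltonian (1.4) as $H=\operatorname{tr}(p\,G(z))+U(q,z)$, where
$$
G(z)=z_3\,zz^\top,\qquad U(q,z)=z^\top\operatorname{adj}(q)z=-\det\begin{bmatrix}q&z\\ z^\top&0\end{bmatrix}.
$$
Let $E=\nabla_qU$, and let $\partial_j$ denote differentiation with respect to $z_j$. The equations of motion are
$$
\dot z=0,\qquad \dot q=G,\qquad \dot p=-E,\qquad \dot y_j=\operatorname{tr}(p\,\partial_jG)+\partial_jU. \tag{5.1}
$$

First we check that $H$ is affine-integrable. Row and column operations show that $U$ does not change when a matrix $uz^\top+zu^\top$ is added to $q$. Both $G$ and $\partial_jG$ are matrices of this form. Hence
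$$
\operatorname{tr}(EG)=0,\qquad \operatorname{tr}(E\,\partial_jG)=0 .
$$
Differentiating the first identity in $q$ gives $(D_qE)G=0$. Differentiating it in $z_j$, and using the second, gives $\operatorname{tr}((\partial_jE)G)=0$. So $\ddot z=0$, $\ddot q=0$, and
$$
\ddot p=-(D_qE)G=0,\qquad \ddot y_j=-\operatorname{tr}(E\,\partial_jG)+\operatorname{tr}\bigl((\partial_jE)G\bigr)=0 .
$$

Next, for $a\in\mathbb R^3$, let $x_a$ be the point with $z=a$ and all other coordinates zero. Let $e_1,e_2,e_3$ be the standard basis. Writing $z=e_3+\zeta$, the quadratic part of the Taylor expansion of $H$ at $x_{e_3}$ is
$$
2p_{13}\zeta_1+2p_{23}\zeta_2+3p_{33}\zeta_3+q_{11}q_{22}-q_{12}^2 .
$$
This form has rank $9=n$, so $H$ is nondegenerate.

By (5.1), the only nonzero component of $X(x_a)$ is $\dot q=G(a)$. Take $a=e_3$ and $b=e_2+e_3$, so that $G(a)=aa^\top$ and $G(b)=bb^\top$. Since $U(q,e_1)=q_{22}q_{33}-q_{23}^2$, we obtain
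$$
D^2H(x_{e_1})\bigl(X(x_a),X(x_b)\bigr)=G(a)_{22}G(b)_{33}+G(a)_{33}G(b)_{22}-2G(a)_{23}G(b)_{23}=1 .
$$
Thus (1.3) fails, and $H$ is not simple.

For $n>9$, introduce $n-9$ further degrees of freedom and add the fourth powers of their momenta to $H$. Affine-integrability and the failure of (1.3) persist. Each new term raises the maximal rank of $DX$ by one. This proves Theorem 1.4. ∎

## 6. Elementary factorization

For the Hamiltonian (1.2), the equations of motion are
$$
\dot{\bar p}=0,\qquad \dot Q=W,\qquad \dot P=-V,\qquad \dot{\bar q}=\nabla K+DV^\top Q+DW^\top P. \tag{6.1}
$$
So it is affine-integrable if and only if
$$
DV^\top W=DW^\top V. \tag{6.2}
$$

**Example 3.** The quartic of [5] and [6, Theorem 1.6] has $\bar p=z\in\mathbb R^2$, $K=0$, and
$$
V=\bigl(z_1^3,\ \sqrt3\,z_1^2z_2\bigr),\qquad W=\bigl(z_2^3,\ -\sqrt3\,z_1z_2^2\bigr).
$$
The computation in [6] can be condensed to the identity
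$$
\omega\bigl(X(x),X(x')\bigr)=V(z)^\top W(z')-W(z)^\top V(z')=(z_1z_2'-z_2z_1')^3 .
$$
Differentiating in $z'$ at $z'=z$ gives (6.2). For a shear, the left side would vanish identically, so this quartic is not a shear. It is nondegenerate, since its quadratic part at $Q=P=0$, $z=(1,0)$ is $3Q_1\zeta_1+\sqrt3\,Q_2\zeta_2$, where $\zeta=z-(1,0)$.

The splitting used below is the one in [6, Section 7]. We verify it by composing the two maps directly.

**Proof of Corollary 1.6.** Let $X=F-I$. Since $F$ is symplectic,
$$
\bigl[\omega(DX\,u,v)+\omega(u,DX\,v)\bigr]+\omega(DX\,u,DX\,v)=0 .
$$
The two summands are homogeneous of degrees 2 and 4, so each vanishes. The vanishing of the first shows that $X=J\nabla H$ for a homogeneous quartic $H$. The vanishing of the second then gives $(DX)^2=0$, and $(DX)X=0$ follows from $3X(x)=DX(x)x$. So $H$ is affine-integrable, with time-one map $F$.

By Theorem 1.5, we may assume that $H$ is given by (1.2). Define
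$$
H_1=Q^\top V,\qquad H_2=K+P^\top W-\tfrac12V^\top W .
$$
Both are shears, since $H_1$ depends only on $(Q,\bar p)$ and $H_2$ only on $(P,\bar p)$. By (6.2), we have $\frac12\nabla(V^\top W)=DV^\top W$.

Apply the time-one map of $H_2$, followed by that of $H_1$. This fixes $\bar p$, sends $(Q,P)$ to $(Q+W,P-V)$, and adds to $\bar q$ the vector
$$
\bigl(\nabla K+DW^\top P-DV^\top W\bigr)+DV^\top(Q+W)=\nabla K+DV^\top Q+DW^\top P .
$$
By (6.1), the composition equals $F$. ∎

**Remark 4.** The two terms in (1.4) are shears, and they Poisson-commute because $\operatorname{tr}(EG)=0$. So the time-one map of (1.4) does factor into two shears, and this example does not refute [6, Theorem 1.10].
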